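\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\BVT}{\mathbf{BVT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cic}{\stackrel{\cp}{\longrightarrow}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\begin{document}

\title{\large\bf Multipoint Pad\'e Approximants to Complex Cauchy Transforms via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baratchart and Yattselev found the limit distribution of the poles of multipoint Pad\'e approximants to
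\[F(z)=\int\frac{d\lambda(t)}{z-t}+R(z),\]
where $R$ is rational and $\lambda$ is a complex measure on $\R$ with an argument of bounded variation. We give a short direct proof of their theorem. The denominator and the function of the second kind obey reciprocal upper bounds, one contour integral shows that their product is not small, and the maximum principle makes both bounds sharp. The same argument gives the rate of convergence in capacity, and it needs no speed of convergence of the interpolation points. Two companion statements of the original paper require a correction; we prove the corrected statements and give counterexamples to the original ones.

\smallskip\noindent
{\em AMS Classification:} primary 41A21, 42C05; secondary 30E10, 31A15.
\end{abstract}

\section{Introduction}

We consider rational interpolants $\Pi_n$ of type $(n,n)$, with free poles, to a function
\begin{equation}\label{F}
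F(z)=\int\frac{d\lambda(t)}{z-t}+R(z),
\end{equation}
where the complex measure $\lambda$ has compact support $S\subset\R$ and $R$ is rational. Suppose that $\lambda$ is not too thin and has an argument of bounded variation. L.~Baratchart and M.~Yattselev \cite{BY} proved that the poles of $\Pi_n$ then distribute like the balayage onto $S$ of the limit distribution $\sigma$ of the interpolation points. Our aim is a simpler proof of this theorem.

For positive $\lambda$ the subject begins with A.~A.~Markov \cite{Mar}. Polar singularities were added by A.~A.~Gonchar \cite{Gon1}, and multipoint interpolation by Gonchar and G.~L\'opez Lagomasino \cite{GL}; see also \cite{StT}. When $\lambda$ is positive and $R=0$, the denominator $q_n$ of $\Pi_n$ minimizes an $L^2$ norm. For complex measures this is lost. H.~Stahl \cite{St}, and then Gonchar and E.~A.~Rakhmanov \cite{GR}, argued by contradiction instead: if the zeros of $q_n$ had the wrong distribution, one could build a polynomial violating the orthogonality relations. Baratchart, R.~K\"ustner and V.~Totik \cite{BKT} developed an argument of this kind for arguments of bounded variation and general regular supports.

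The proof in \cite{BY}, the only one we know in the present generality, follows \cite{BKT}. It first bounds the number of zeros away from $S$. It then obtains the contradiction by discarding suitably placed zeros, with the help of the lower envelope theorem, the domination and unicity principles, and theorems of Ancona and Jackson. The error is treated by a second argument by contradiction. More recently S.~P.~Suetin \cite{Su} proved Stahl's theorem for generic algebraic functions by the maximum principle. His proof continues the function analytically through the cuts, which is impossible for (\ref{F}) in general.

Our proof consists of three inequalities. Let $r_n$ be the function of the second kind, and let $W$ be the exponential of minus the potential of the expected limit measure. Up to factors of degree $o(n)$ and a normalization,
\[|q_n|\le e^{o(n)}W^n,\qquad |r_n|\le e^{o(n)}W^{-n},\qquad \max_{z\in\Gamma}|q_n(\bar z)r_n(z)|\ge e^{o(n)},\]
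where $\Gamma$ is a circle around $S$. By the maximum principle the first two bounds are sharp throughout $\C\setminus S$. This gives the poles and the error at once. No prior information on the zeros is needed, and none of the tools just listed from \cite{BY} is used.

The ingredients have precedents. A polynomial multiplier that turns the weight into a half-plane, and the angle inequality (\ref{angle}), come from \cite[Lem.~3.4 and 3.2]{BKT}. We derive both from the classical Crofton--Banach device of averaging the number of sign changes. Lemma~\ref{BM} is the usual Bernstein--Markov argument, found in \cite[Sec.~4.2]{StT} and inside the proof in \cite{BY}. It is also classical that an attained Bernstein--Walsh bound determines the zero distribution, and \cite{Su} rests on this too. The contour integral (\ref{contour}) appears in the error analysis of \cite{BY}, after the zero distribution is known. The simplification comes from using it first, against an a priori bound for $r_n$.

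Our theorems are numbered as in the arXiv version of \cite{BY}. The main results, Theorems~\ref{poles} and~\ref{zeros}, are proved in full and under weaker assumptions on the interpolation points. Theorems~\ref{error} and~\ref{attract} are not true as printed there. The stated rate of convergence in capacity can fail on $\supp\sigma$, and the bound on the surplus of poles near the poles of $R$ holds only when the surpluses are counted along a common subsequence. We prove both with these amendments, and Section~\ref{examples} shows that they are necessary.

\section{Pad\'e Approximation}

Let $I=[a,b]$ be the convex hull of $S=\supp\lambda$ and let $\Omega=\overline\C\setminus S$. As in \cite{BY}, we write $\lambda\in\BVT$ if
\begin{itemize}
\item[(1)] $d\lambda=e^{i\varphi}d|\lambda|$, where $\varphi$ has finite variation $V(\varphi)$ on $S$;
\item[(2)] $S$ is regular for the Dirichlet problem in $\Omega$ (in particular, infinite);
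\item[(3)] for some $c,L>0$ we have $|\lambda|([x-\delta,x+\delta])\ge c\delta^L$ whenever $x\in S$ and $0<\delta<1$.
\end{itemize}
The rational function $R$ vanishes at infinity. We denote by $S'$ the set of its poles, by $m(\eta)$ their multiplicities, and by $Q=\prod_{\eta\in S'}(z-\eta)^{m(\eta)}$ its denominator, of degree $s$.

An interpolation scheme $\A=\{A_n\}$ is a sequence of systems $A_n$ of $2n$ points of $\overline\C\setminus(S\cup S')$, repetitions being allowed. Let $v_{2n}$ be a polynomial whose zeros are the finite points of $A_n$. There are polynomials $p_n$ and $q_n\not\equiv0$, of degree at most $n$, such that
\begin{equation}\label{pade}
\frac{q_nF-p_n}{v_{2n}}\ \text{ is holomorphic off $S\cup S'$ and is $O(z^{-n-1})$ at infinity.}
\end{equation}
The ratio $\Pi_n=p_n/q_n$ is unique and is called the multipoint Pad\'e approximant. We say that $\A$ is \emph{weakly admissible}, with asymptotic distribution $\sigma$, if
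\begin{itemize}
\item[(a)] a compact set $K_0\subset\overline\C\setminus I$ contains $A_n$ for all large $n$;
\item[(b)] $\sigma_n:=\frac1{2n}\sum_{\zeta\in A_n}\delta_\zeta$ converges weak$^*$ on $\overline\C$ to $\sigma$;
\item[(c)] the variation $V_n$ of $\arg v_{2n}$ on $I$ is $o(n)$.
\end{itemize}
The admissible schemes of \cite{BY} satisfy these conditions,\footnote{The factor in the definition of $\sigma_n$ is printed as $1/n$ in \cite{BY}, but the statements there require $\sigma$ to have mass one.} with $V_n$ bounded by a constant $V_\A$ and with $\sigma$ of finite energy. Note that (c) follows from (a) and (b) whenever $\sigma$ is conjugate-symmetric, because then $\frac1{2n}(\arg v_{2n})'(t)=\im\int(t-\zeta)^{-1}d\sigma_n(\zeta)\to0$ uniformly on $I$.

Counting measures of zeros and poles are normalized by $1/n$. The potential theory that we need is collected in the appendix.

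\begin{thm}\label{poles}
Let $F$ be given by (\ref{F}) with $\lambda\in\BVT$, and let $\A$ be weakly admissible with asymptotic distribution $\sigma$. Then the counting measures of the poles of $\Pi_n$ converge weak$^*$ to the balayage $\widehat\sigma$ of $\sigma$ onto $S$.
\end{thm}

The choice $\sigma_n=\delta_\infty$ gives the classical case.

\begin{cor}
For the Pad\'e approximants to $F$ at infinity, the limit distribution of the poles is the equilibrium measure of $S$.
\end{cor}

To describe the error, let $g(z,\zeta)$ be the Green function of $\Omega$, extended by zero for $z\in S$, and put
\[G_n(z)=\int g(z,\zeta)\,d\sigma_n(\zeta),\qquad G(z)=\int g(z,\zeta)\,d\sigma(\zeta).\]

\begin{thm}\label{error}
Under the assumptions of Theorem~\ref{poles},
\begin{equation}\label{err1}
\frac1{2n}\log|F-\Pi_n|+G_n\cic0\qquad\text{in }\C\setminus S.
\end{equation}
Consequently $\Pi_n\to F$ in capacity in $\C\setminus S$, and
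\begin{equation}\label{err2}
|F-\Pi_n|^{1/2n}\cic e^{-G}\qquad\text{in }\C\setminus(S\cup\supp\sigma).
\end{equation}
\end{thm}

In \cite{BY}, (\ref{err2}) is asserted in all of $\C\setminus S$. By (\ref{err1}), it holds on a compact subset of $\C\setminus S$ exactly when $e^{-G_n}\to e^{-G}$ in capacity there, and this fails already for the roots of unity. The upper estimate contained in (\ref{err2}) does hold in all of $\C\setminus S$; see the remark after the proof.

We turn to the poles of $R$. Let $\underline m(\eta)$ and $\overline m(\eta)$ be the infima, over neighborhoods $U$ of $\eta$, of the lower and upper limits of the number of poles of $\Pi_n$ in $U$. Cover $S$ by $J$ disjoint closed intervals, and let $\theta(\xi)\in[0,\pi]$ be the total angle under which they are seen from $\xi$, with $\theta=\pi$ on the intervals. Let $s'$ be the number of poles of $R$ on $S$, counted with multiplicity.

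\begin{thm}\label{attract}
Under the assumptions of Theorem~\ref{poles}, $\underline m(\eta)\ge m(\eta)$ for all $\eta\in S'$. Suppose further that $V_n\le V_\A$ and that, along one subsequence, at least $k(\eta)$ poles of $\Pi_n$ tend to each $\eta\in S'\setminus S$. Then
\begin{equation}\label{surplus}
\sum_{\eta\in S'\setminus S}\big(k(\eta)-m(\eta)\big)\big(\pi-\theta(\eta)\big)\le V,
\end{equation}
where
\[V=V(\varphi)+V_\A+(J+2s'-1)\pi+2\sum_{\eta\in S'\setminus S}m(\eta)\theta(\eta).\]
In particular, $(\overline m(\eta)-m(\eta))(\pi-\theta(\eta))\le V$ for each $\eta\in S'\setminus S$.
\end{thm}

In \cite{BY}, (\ref{surplus}) is asserted with $\overline m(\eta)$ in place of $k(\eta)$. This can fail, since the upper limits for different $\eta$ may be attained along different subsequences.

All these results rest on orthogonality. For $n>s$, the function $r_n=Q(q_nF-p_n)/v_{2n}$ is holomorphic off $S$ and is $O(z^{s-n-1})$ at infinity. Moreover,
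\begin{equation}\label{second}
r_n(z)=\int\frac{(Qq_n)(t)}{v_{2n}(t)}\,\frac{d\lambda(t)}{z-t},
\end{equation}
since the difference of the two sides extends holomorphically across $S$ and vanishes at infinity. Expanding (\ref{second}) at infinity gives
\begin{equation}\label{orth}
\int t^j(Qq_n)(t)\,\frac{d\lambda(t)}{v_{2n}(t)}=0,\qquad 0\le j<n-s.
\end{equation}

\begin{thm}\label{zeros}
Let $\lambda\in\BVT$ and let $\A$ be weakly admissible with asymptotic distribution $\sigma$. If $q_n\not\equiv0$ are any polynomials of degree at most $n$ satisfying (\ref{orth}), then the counting measures of their zeros converge weak$^*$ to $\widehat\sigma$.
\end{thm}

\section{Proofs}

Throughout, $n$ is large, $o(n)$ denotes a quantity of either sign, and
\[W(z)=\exp\int\log|z-t|\,d\widehat\sigma(t).\]
Then $W(\bar z)=W(z)$, and $\log W$ is harmonic off $S$ and equals $\log|z|+o(1)$ at infinity. We use three standard properties of $W$, which are verified in the appendix.
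\begin{itemize}
\item[(W1)] $W$ is positive and continuous on $\C$.
\item[(W2)] If the free constant factor in $v_{2n}$ is suitably chosen, as we shall assume, then $\frac1{2n}\log|v_{2n}|+G_n\to\log W$ locally uniformly in $\C$. In particular, $|v_{2n}|=e^{o(n)}W^{2n}$ uniformly on $S$.
\item[(W3)] There are polynomials $P_k$ of degree $k$ with $|P_k|=e^{o(k)}W^k$ locally uniformly off $S$ and $|P_k|\le e^{o(k)}W^k$ uniformly on $S$.
\end{itemize}

We begin with three lemmas. For a unimodular function $\gamma$ on a set $E\subset S$, let $\ell(\gamma)$ be the supremum, over $x_0<\dots<x_k$ in $E$, of the sum of the arc distances from $\gamma(x_{j-1})$ to $\gamma(x_j)$. The length $\ell$ is subadditive under products, and $\ell(e^{i\psi})$ is at most the variation of $\psi$.

By a \emph{sign polynomial} we mean one of the form $\pm\prod_j(z-c_j)/(b-a)$ with all $c_j\in S$. It is real and of modulus at most $1$ on $I$. Sign polynomials of degree $o(n)$ have modulus $e^{o(n)}$, locally uniformly off $S$.

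\begin{lem}\label{sign}
Let $\ell(\gamma)<\infty$, and let $N(\alpha)$ be the number of sign changes of $\re(e^{-i\alpha}\gamma)$ on $E$, zero values being ignored. Then $\int_0^\pi N(\alpha)\,d\alpha\le\ell(\gamma)$. If $N(\alpha)<\infty$, there is a sign polynomial $T_\alpha$ of degree $N(\alpha)$ with $T_\alpha\re(e^{-i\alpha}\gamma)\ge0$ on $E$.
\end{lem}

\begin{proof}
Two points of the unit circle at arc distance $d$ are separated by the line $\re(e^{-i\alpha}w)=0$ for a set of $\alpha\in[0,\pi)$ of measure $d$. Summing over consecutive points proves the inequality for finite $E$. In general, take increasing finite subsets of $E$ over whose union the graph of $\gamma$ is dense in the whole graph. The corresponding numbers of sign changes increase to $N(\alpha)$, and monotone convergence applies.

If $N(\alpha)<\infty$, the points where $\re(e^{-i\alpha}\gamma)\ne0$ form $N(\alpha)+1$ consecutive blocks of alternating sign (if there are no such points, take $T_\alpha=1$). Let $c_j$ be the supremum of the $j$-th block, $1\le j\le N(\alpha)$.
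\end{proof}

\begin{lem}\label{BM}
There are constants $C_k=e^{o(k)}$ such that every polynomial $p$ of degree at most $k$ satisfies
\[|p(z)|\le C_k\,W(z)^k\,\|p/W^k\|_{L^2(|\lambda|)},\qquad z\in\C.\]
\end{lem}

\begin{proof}
Let $M$ be the maximum of $|p|/W^k$ on $S$, attained at $x$. The function $\log|p|-k\log W$ is subharmonic off $S$ and bounded above near infinity, so $|p|\le MW^k$ on $\C$.

Given $\epsilon>0$, choose $\rho\in(0,1)$ so that $W(z)\le e^\epsilon W(t)$ whenever $t\in S$ and $|z-t|\le2\rho$. Then $|p(z)|\le e^{\epsilon k}|p(x)|$ for $|z-x|\le2\rho$, whence $|p'(z)|\le e^{\epsilon k}|p(x)|/\rho$ for $|z-x|\le\rho$. Therefore $|p(t)|\ge|p(x)|/2$ for $|t-x|\le\rho e^{-\epsilon k}/2$, and condition (3) gives
\[\|p/W^k\|^2_{L^2(|\lambda|)}\ge\tfrac14M^2e^{-2\epsilon k}\cdot c\,\big(\rho e^{-\epsilon k}/2\big)^L.\]
As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

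Fix a circle $\Gamma$ centered at the origin and enclosing $S$.

\begin{lem}\label{max}
Let $D=\C$ or $D=\C\setminus S$, and let $h$ be continuous in $D$ and harmonic off $S$. Suppose that $u_n$ are subharmonic in $D$, that $u_n\le h+o(1)$ locally uniformly, and that $\max_\Gamma(u_n-h)\to0$. Then $u_n\to h$ in $\Lloc(D)$.
\end{lem}

\begin{proof}
By the compactness theorem (see the appendix), every subsequence has a further subsequence converging in $\Lloc(D)$ to a subharmonic function $u\le h$ with $\max_\Gamma(u-h)\ge0$. By the maximum principle $u=h$ in the connected set $\C\setminus S$, hence almost everywhere in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
Define $r_n$ by (\ref{second}), and write
\[\frac{d\lambda}{v_{2n}}=\gamma_n\,d\mu_n,\qquad d\mu_n=\frac{d|\lambda|}{|v_{2n}|},\qquad \gamma_n=e^{i\varphi}\frac{|v_{2n}|}{v_{2n}}.\]
On $S$ we have $\ell(\gamma_n)\le V(\varphi)+V_n=o(n)$. By Lemma~\ref{sign} there is $\alpha\in[0,\pi/2)$, depending on $n$, with $N(\alpha)+N(\alpha')\le2\ell(\gamma_n)/\pi$, where $\alpha'=\alpha+\pi/2$. Put
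\[B_n=T_\alpha T_{\alpha'},\qquad H_n=e^{-i\alpha}(T_\alpha-iT_{\alpha'}).\]
These polynomials have degree $o(n)$, and on $S$
\begin{equation}\label{positive}
\begin{split}
\re(H_n\gamma_n)&=|T_\alpha|\,|\re(e^{-i\alpha}\gamma_n)|+|T_{\alpha'}|\,|\im(e^{-i\alpha}\gamma_n)|\\
&\ge\min(|T_\alpha|,|T_{\alpha'}|)\ge B_n^2.
\end{split}
\end{equation}
Let $f_n=B_nQq_n$, and scale $q_n$ so that $\int|f_n|^2d\mu_n=1$.

\emph{Upper bound for $f_n$.} Lemma~\ref{BM} with $k=n+s+\deg B_n$, together with (W2), gives
\begin{equation}\label{up1}
|f_n|\le e^{o(n)}W^n\qquad\text{locally uniformly in }\C.
\end{equation}

\emph{Upper bound for $r_n$.} Now let $k=n-s-\deg B_n$ and $P=B_nP_k$. The quotient $(P(z)-P(t))/(z-t)$ has degree less than $n-s$ in $t$, so (\ref{orth}) yields
\[P(z)r_n(z)=\int\frac{P_k(t)f_n(t)\gamma_n(t)}{z-t}\,d\mu_n(t).\]
By the Cauchy--Schwarz inequality, the right-hand side has modulus at most $\|P_k\|_{L^2(\mu_n)}/\dist(z,S)$. By (W2) and (W3), $\|P_k\|_{L^2(\mu_n)}\le e^{o(n)}$, while $|P|=e^{o(n)}W^n$ off $S$. Hence
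\begin{equation}\label{up2}
|r_n|\le e^{o(n)}W^{-n}\qquad\text{locally uniformly in }\C\setminus S.
\end{equation}

\emph{Lower bound for the product.} Write $p^*(z)=\overline{p(\bar z)}$. By (\ref{second}), Cauchy's formula and (\ref{positive}),
\begin{equation}\label{contour}
\re\frac1{2\pi i}\oint_\Gamma H_n\,(Qq_n)^*\,r_n\,dz=\int|Qq_n|^2\re(H_n\gamma_n)\,d\mu_n\ge1.
\end{equation}
On $\Gamma$ we have $|H_n|\le e^{o(n)}$ and $|B_n|=e^{o(n)}$. So there are points $z_n\in\Gamma$ with $|f_n(\bar z_n)r_n(z_n)|\ge e^{o(n)}$.

Since $W(\bar z_n)=W(z_n)$, this forces equality, up to factors $e^{o(n)}$, in (\ref{up1}) at $\bar z_n$ and in (\ref{up2}) at $z_n$. Lemma~\ref{max} now gives
\begin{equation}\label{limits}
\begin{aligned}
\tfrac1n\log|f_n|&\to\log W&&\text{in }\Lloc(\C),\\
\tfrac1n\log|r_n|&\to-\log W&&\text{in }\Lloc(\C\setminus S).
\end{aligned}
\end{equation}
Take Laplacians in the first relation and discard the $o(n)$ zeros of $B_nQ$. The counting measures of the zeros of $q_n$ converge to $\widehat\sigma$ on compactly supported test functions. Their masses are at most $1$, which is the mass of $\widehat\sigma$, so they converge weak$^*$ on $\overline\C$.
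\end{proof}

\begin{proof}[Proof of Theorem~\ref{poles}]
Choose a solution of (\ref{pade}) with $q_n$ of least degree. Any common zero of $p_n$ and $q_n$ lies in $A_n$, for otherwise it could be cancelled without affecting (\ref{pade}). Thus the poles of $\Pi_n$ differ from the zeros of $q_n$ only on $K_0$, where $q_n$ has $o(n)$ zeros by Theorem~\ref{zeros}.
\end{proof}

To read off the error from (\ref{limits}) we need one more standard fact.

\begin{lem}\label{capacity}
If subharmonic functions $u_n$ converge in $\Lloc$ to a harmonic function $h$ on an open set, then they converge to $h$ in capacity there.
\end{lem}

\begin{proof}
It suffices to work on a compact subset $K$ of a disk $\Delta$ of diameter less than $1$ whose closure lies in the open set. Write $u_n=h_n-U^{\kappa_n}$ in $\Delta$, where $\kappa_n$ is the Riesz measure of $u_n$ on $\Delta$ and $h_n$ is harmonic. Since $h$ is harmonic, the masses $\|\kappa_n\|$ tend to zero. So $h_n\to h$ in $L^1(\Delta)$, and hence uniformly on $K$. Also $U^{\kappa_n}\ge0$ in $\Delta$. If $U^{\kappa_n}\ge\epsilon$ on a nonpolar compact set $E\subset K$ with equilibrium measure $\mu_E$, then
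\[\epsilon\le\int U^{\kappa_n}d\mu_E=\int U^{\mu_E}d\kappa_n\le\|\kappa_n\|\log\frac1{\cp E}.\]
Thus $\cp\{z\in K:U^{\kappa_n}(z)\ge\epsilon\}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{error}]
Since $F-\Pi_n=v_{2n}B_nr_n/f_n$, the left-hand side of (\ref{err1}) equals
\[\Big(\frac1{2n}\log|v_{2n}|+G_n\Big)+\frac1{2n}\log|B_n|+\frac1{2n}\log|r_n|-\frac1{2n}\log|f_n|.\]
By (W2), (\ref{limits}) and Lemma~\ref{capacity}, the four terms converge in capacity in $\C\setminus S$ to $\log W$, $0$, $-\frac12\log W$ and $-\frac12\log W$. This proves (\ref{err1}).

For compact $K\subset\C\setminus S$, the function $g$ has a positive lower bound on $K\times K_0$. The same bound holds for $G_n$ on $K$, so $\Pi_n\to F$ in capacity. Finally, $\zeta\mapsto g(\cdot,\zeta)$ is continuous from $\Omega$ to $\Lloc$, so $G_n\to G$ in $\Lloc$. As $G$ is harmonic off $S\cup\supp\sigma$, Lemma~\ref{capacity} applied to $-G_n$ gives (\ref{err2}).
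\end{proof}

\noindent\emph{Remark.} Let $K\subset\C\setminus S$ be compact. After removing from $K$ an open set of arbitrarily small capacity, $G$ becomes finite and continuous. On what remains, $-G_n\le-G+o(1)$ uniformly, by (\ref{hartogs}). Hence (\ref{err1}) gives, for every $\epsilon>0$,
\[\cp\{z\in K:|F-\Pi_n|^{1/2n}(z)>e^{-G(z)}+\epsilon\}\to0.\]

\begin{proof}[Proof of Theorem~\ref{attract}]
If $\eta\in S$, then $\underline m(\eta)=\infty$ by Theorem~\ref{poles}, since $\supp\widehat\sigma=S$. For $\eta\in S'\setminus S$ we argue as in Gonchar's lemma \cite{Gon2}. Take a small closed disk centered at $\eta$, containing no other singularity of $F$, on which $|F|\ge1$. The part of the disk where $|F-\Pi_n|\ge1$ has capacity tending to zero. So for large $n$ it misses some circle centered at $\eta$ inside the disk. By Rouch\'e's theorem, $\Pi_n$ has $m(\eta)$ more poles than zeros within that circle. Thus $\underline m(\eta)\ge m(\eta)$.

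For the upper bound, let $\xi_1,\dots,\xi_d$ be the zeros of $q_n$. Apply Lemma~\ref{sign} to $\gamma=\gamma_nQq_n/|Qq_n|$ on the set $E=\{t\in S:(Qq_n)(t)\ne0\}$. Each gap between the covering intervals contributes at most $\pi$ to $\ell(\gamma)$. Within the intervals, a factor $(t-\xi)/|t-\xi|$ contributes at most $\theta(\xi)$. Therefore
\[\ell(\gamma)\le(J-1)\pi+V(\varphi)+V_\A+\sum_{\eta\in S'}m(\eta)\theta(\eta)+\sum_{j=1}^d\theta(\xi_j).\]
If $N(\alpha)<n-s$, then (\ref{orth}) gives $\int T_\alpha\re(e^{-i\alpha}\gamma)|Qq_n|\,d\mu_n=0$. The integrand is nonnegative, so $\re(e^{-i\alpha}\gamma)=0$ almost everywhere with respect to $|\lambda|$, outside a finite set. As $S$ is infinite, this cannot happen for two values of $\alpha$ in $[0,\pi)$. Hence $\ell(\gamma)\ge(n-s)\pi$. Comparing the two bounds, we get
\begin{equation}\label{angle}
(n-d)\pi+\sum_{j=1}^d\big(\pi-\theta(\xi_j)\big)\le V+\sum_{\eta\in S'\setminus S}m(\eta)\big(\pi-\theta(\eta)\big).
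\end{equation}
The function $\pi-\theta$ is nonnegative and lower semicontinuous, and the poles of $\Pi_n$ are among the $\xi_j$. Passing to the limit along the subsequence gives (\ref{surplus}).

For the last assertion, fix $\eta$ and an integer $k\le\overline m(\eta)$. Along some subsequence at least $k$ poles tend to $\eta$, and by the first part at least $m(\eta')$ poles tend to every other $\eta'\in S'\setminus S$. Now apply (\ref{surplus}).
\end{proof}

When $V_n$ is bounded, (\ref{angle}) also recovers two facts noted in \cite{BY}: the defect $n-\deg q_n$ is bounded, and so is the number of zeros of $q_n$ outside any neighborhood of $S$.

\section{Examples}\label{examples}

Both examples satisfy all the hypotheses of \cite{BY}, with $V(\varphi)=V_\A=0$.

\medskip\noindent
{\bf The limit (\ref{err2}) can fail on $\supp\sigma$.} Let $d\lambda=dt$ on $[-\frac12,\frac12]$, let $R=0$, and interpolate at the $2n$-th roots of unity. Then $\sigma$ is normalized arclength on the unit circle. Let $K=\{\frac34\le|z|\le\frac54\}$. Since $g(z,\zeta)+\log|z-\zeta|$ is continuous on $K\times K$,
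\[G_n(z)+\frac1{2n}\log|z^{2n}-1|\to G(z)+\log^+|z|\qquad\text{uniformly on }K.\]
The lemniscate $L_n=\{|z^{2n}-1|\le4^{-n}\}$ has capacity $\frac12$ and lies in $K$ for large $n$. On it, $e^{-G_n}\le(\frac12+o(1))e^{-G}$. By (\ref{err1}), $|F-\Pi_n|^{1/2n}\le\frac23e^{-G}$ on a subset of $L_n$ whose capacity stays away from zero. As $G$ is bounded on $K$, (\ref{err2}) fails on $K$.

\medskip\noindent
{\bf In (\ref{surplus}), $k$ cannot be replaced by $\overline m$.} The mechanism is the known fact that zeros of orthogonal polynomials can be dense in a gap of the support \cite{DS,Pe}. Let $d\lambda=dt$ on $S=[-2,-1]\cup[1,2]$, covered by these two intervals, and let $R(z)=(z-\frac12)^{-1}+(z+\frac12)^{-1}$. Then $\theta(\pm\frac12)=0$ and $V=\pi$.

For $0\le\tau\le\frac14$, let $A_n(\tau)$ consist of the reciprocals of the numbers $\tau+j/(10n)$, $-n<j\le n$, and let $\sigma^\tau$ be the limit distribution. The harmonic measure of $[1,2]$ at $1/y$, minus $\frac12$, is an odd function of $y$. It is positive for $0<y<\frac12$, by the maximum principle in the right half-plane. Hence $\widehat{\sigma^\tau}([1,2])$ equals $\frac12$ for $\tau=0$ and exceeds $\frac12$ for $\tau>0$.

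The function $F$ is the Cauchy transform of the positive measure $\mu=\lambda+\delta_{1/2}+\delta_{-1/2}$. Deriving (\ref{orth}) for $\mu$ with $R=0$, we see that $q_n$ is the $n$-th orthogonal polynomial of $\mu/|v_{2n}|$. Its $n$ zeros are simple, lie in $(-2,2)$, and depend continuously on $\tau$. They are not interpolation points, so they are the poles of $\Pi_n$.

Fix $x\in(-1,1)$ and $\tau_0\in(0,\frac14]$. By Theorem~\ref{poles}, for large $n$ more poles lie to the right of $x$ when $\tau=\tau_0$ than when $\tau=0$. So $x$ is a pole for some $\tau\in[0,\tau_0]$. We can therefore choose $\tau_n\to0$ so that, for the scheme $\{A_n(\tau_n)\}$, each point of a countable dense subset of $(-1,1)$ is a pole of infinitely many $\Pi_n$. This scheme has asymptotic distribution $\sigma^0$. Since also $\underline m(\pm\frac12)\ge1$, we get $\overline m(\pm\frac12)\ge2$. With $\overline m$ in place of $k$, the sum in (\ref{surplus}) is thus at least $2\pi>V$.

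\appendix
\section{Appendix}

We write $U^\mu(z)=-\int\log|z-t|\,d\mu(t)$ for the logarithmic potential of $\mu$.

\medskip\noindent
{\bf Balayage.} Let $\omega_\zeta$ be the harmonic measure of $\Omega$ at $\zeta$, so that $\widehat\sigma=\int\omega_\zeta\,d\sigma(\zeta)$. By regularity, $\omega_\zeta$ tends to the unit mass at $x$ as $\zeta\to x\in S$. The measures $\omega_\zeta$ have the same null sets, so they all have support $S$, and so does $\widehat\sigma$.

Put $\Phi(z,\zeta)=-U^{\omega_\zeta}(z)$. Since $S$ is regular, for all $z\in\C$ we have \cite[Sec.~II.4]{SaT}
\begin{equation}\label{Phi}
\Phi(z,\zeta)=
\begin{cases}
\log|z-\zeta|+g(z,\zeta)-g(\zeta,\infty),&\zeta\ne\infty,\\
g(z,\infty)+\log\cp S,&\zeta=\infty,
\end{cases}
\end{equation}
where the singularities at $z=\zeta$ cancel. Thus $\Phi$ is continuous in $z$. It is harmonic in $\zeta\in\Omega$, and bounded above when $z$ stays in a compact set. By Harnack's inequality it is jointly continuous on $\C\times\Omega$.

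Consequently $\log W=\int\Phi(\cdot,\zeta)\,d\sigma(\zeta)$ is continuous, and it is the locally uniform limit of $\int\Phi(\cdot,\zeta)\,d\sigma_n(\zeta)$. By (\ref{Phi}), the last integral differs from $\frac1{2n}\log|v_{2n}|+G_n$ by a constant. This gives (W1) and (W2).

For (W3), take monic $P_k$ with zeros in $S$ whose counting measures tend to $\widehat\sigma$, for instance with zeros at its quantiles. Then $|P_k|^{1/k}\to W$ locally uniformly off $S$. The bound on $S$ follows from (W1) and the inequality $|P_k(t)|\le|P_k(t+i\delta)|$, valid for real $t$ and $\delta$.

\medskip\noindent
{\bf Compactness} \cite[Thm.~4.1.9]{Ho}. Let $u_n$ be subharmonic and locally uniformly bounded above in a domain. Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function. If $u_n\to u$ in $\Lloc$ with $u$ subharmonic, then
\begin{equation}\label{hartogs}
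\limsup_{n\to\infty}\,\max_K(u_n-h)\le\max_K(u-h)
\end{equation}
for every compact subset $K$ of the domain and every continuous $h$ on $K$.

\medskip\noindent
{\bf Capacity.} We write $h_n\cic h$ in an open set if $\cp\{z\in K:|h_n-h|(z)\ge\epsilon\}\to0$ for every $\epsilon>0$ and every compact subset $K$. We use the following facts from \cite[Ch.~3 and 5]{Ra}.
\begin{itemize}
\item The equilibrium measure of a nonpolar compact set $E$ satisfies $U^{\mu_E}\le\log(1/\cp E)$ everywhere.
\item On Borel subsets of a set of diameter at most $d$, the quantity $1/\log(d/\cp E)$ is subadditive. So convergence in capacity may be checked locally and is preserved under sums.
\item The image of a compact set $E$ under $z\mapsto|z-\eta|$ has length at most $4\cp E$.
\item For monic $p$ of degree $k$, the set $\{|p|\le r^k\}$ has capacity $r$.
\end{itemize}
The remark after the proof of Theorem~\ref{error} also uses Cartan's theorem \cite[Ch.~III]{La}: a superharmonic function is finite and continuous on a given compact set once an open set of arbitrarily small capacity is removed.

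\end{document}
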